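\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mT}{\mathbb T}
\newcommand{\mM}{\mathbb M}
\newcommand{\mA}{\mathbb A}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\F}{\mathbb F_2}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\Aut}{Aut}

\title{Two Binary Trees with Infinitely Many Homogeneous Reducts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{primary 03C15, 20B27, 05C05; secondary 05D10, 08A70}

\begin{document}

\begin{abstract}
A structure is called \emph{finitely homogeneous} if it is interdefinable with a homogeneous structure in a finite relational signature. Thomas' conjecture that such a structure has only finitely many reducts was recently refuted by Carnevale, Feller, Karl, and Pinsker. We show that the conjecture remains false if one counts only the reducts that are themselves finitely homogeneous. Our main result gives a finitely bounded homogeneous structure, consisting of two binary trees and a random graph between their leaves, such that every countable partial order embeds into the order of its finitely bounded homogeneous reducts. We also obtain such structures with $t$-transitive automorphism groups, for every $t$, and prove two finiteness results which show that the Ramsey property obstructs the construction.
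\end{abstract}

\maketitle

\section{Introduction}

A countable relational structure is called \emph{homogeneous} if each of its finite partial isomorphisms is the restriction of an automorphism. It is \emph{finitely bounded} if its signature is finite and there is a number $\ell$ such that a finite structure embeds into it as soon as all its substructures with at most $\ell$ elements do. A structure $\Gamma$ is a \emph{reduct} of a structure $\mA$ on the same set if the relations of $\Gamma$ are first-order definable in $\mA$ without parameters. Structures that are reducts of each other are \emph{interdefinable}. We count reducts up to interdefinability, so that they form a partial order. We say that a structure is \emph{finitely homogeneous} if it is interdefinable with a homogeneous structure in a finite relational signature.

The order of the rationals and the random graph have five reducts each~\cite{Cameron,Thomas91}, and all of these are finitely homogeneous. Thomas~\cite{Thomas91} conjectured that every finitely homogeneous structure has finitely many reducts. The evidence came to include trees. Bodirsky, Bradley-Williams, Pinsker, and Pongr\'acz~\cite{BBPP} proved that the universal homogeneous binary tree has three reducts, and they listed the model-complete cores of its reducts, with a view to constraint satisfaction. The leaves of the binary tree were treated in~\cite{BJP}.

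The situation changes when two trees share a set of levels. Bodirsky, Hubi\v{c}ka, and Kone\v{c}n\'y~\cite{BHK} used such a pair to obtain a finitely homogeneous structure with no $\omega$-categorical Ramsey expansion. Building on their example, Carnevale, Feller, Karl, and Pinsker~\cite{CFKP} disproved Thomas' conjecture: a double cover of a product of two trees has $2^{\aleph_0}$ reducts.

This does not yet rule out finiteness inside the class for which the conjecture was made. Reducts of finitely homogeneous structures need not be finitely homogeneous. Indeed, only countably many reducts of a given $\omega$-categorical structure can be, and \cite{CFKP} does not address whether any of its reducts are. One might therefore still expect that a finitely homogeneous structure has only finitely many \emph{finitely homogeneous} reducts. Equivalently, the arity needed to make such a reduct homogeneous would be bounded in terms of the original structure. Since the example of~\cite{CFKP} is a finite cover, one might also expect the conjecture to hold for structures with a primitive automorphism group.

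In this article we refute both statements with a single structure. The first of them fails as badly as the countability of the set of these reducts permits: every countable partial order occurs among the reducts that are homogeneous and finitely bounded (Corollary~\ref{cor:universal}). The automorphism group can moreover be made $t$-transitive for any prescribed $t$ (Theorem~\ref{thm:transitive}).

In terms of permutation groups, reducts correspond to closed supergroups of the automorphism group. A closed oligomorphic group comes from a finitely homogeneous structure precisely if, for some $k$, the orbit of every tuple is determined by the orbits of its subtuples of length at most $k$. We thus find a closed group with this property for $k=4$ whose closed supergroups with this property include infinite antichains and chains ordered like $\mQ$.

Our reducts remember the parity of the number of edges of a random bipartite graph on the members of an invariant subspace $W$ of a vector space over $\F$. Reducts of this kind go back to Thomas~\cite{Thomas91,Thomas96}; see~\cite{BCS,Evans} for the connection between invariant subspaces and his conjecture. The two orders on the levels, the blocks, and the arguments for Lemma~\ref{lem:pairing}(1),(2) and Lemma~\ref{lem:paths} are taken from~\cite{CFKP}. They suffice to tell the reducts apart. Homogeneity requires more: each vector of $W$ must be a sum of vectors of $W$ of bounded size that involve \emph{no new points}. Finite boundedness requires the same for the linear relations between these vectors. We obtain both from a chain of subspaces attached to each tree, which has an explicit adapted basis over every finite set of leaves. This basis is a version for trees of the order-shattered sets of Anstee, R\'onyai, and Sali~\cite{ARS}, and the count in Lemma~\ref{lem:basis} follows Pajor's proof of the Sauer--Shelah lemma~\cite{Pajor}.

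The classification in~\cite{BBPP} rests on a Ramsey expansion, following the method of~\cite{BP}. We have not been able to decide whether Thomas' conjecture holds for finitely homogeneous \emph{Ramsey} structures. Theorem~\ref{thm:ramsey} is a partial result in this direction. It shows that a counterexample cannot be obtained from subspaces like those used here or in~\cite{CFKP}.

\section{Statement of Main Results}\label{sect:results}

We begin with the structure. Let $L:=\{q\in\mQ : q\leq 0\}$, and fix a colouring $\gamma\colon L\to\{0,1\}$ with $\gamma(0)=0$ in which both colours are dense. A \emph{level} is an element of
$$D:=\{(p,q)\in L^2 : p>q\}.$$
There are two linear orders on $D$, given by
\begin{align*}
(p,q)<^+(p',q') &\quad:\Leftrightarrow\quad p<p' \vee (p=p'\wedge q<q'),\\
(p,q)<^-(p',q') &\quad:\Leftrightarrow\quad p<p' \vee (p=p'\wedge q>q').
\end{align*}
Let $T^+$ and $T^-$ be disjoint copies of the set of finitely supported functions from $D$ to $\F$, and put $T:=T^+\cup T^-$. For $\sigma\in\{+,-\}$ and distinct $x,x'\in T^\sigma$, the \emph{split}
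$$\delta(x,x')=(\delta_1(x,x'),\delta_2(x,x'))$$
is the $<^\sigma$-least level at which $x$ and $x'$ differ. So $T^\sigma$ is the set of leaves of a binary tree with levels $(D;<^\sigma)$.

The structure $\mT$ has domain $T$, the unary relation $T^+$, and for $j,k\in\{1,2\}$ the relations
$$\delta_j(x,x')\leq\delta_k(y,y'),\qquad \gamma(\delta_j(x,x'))=1,\qquad \delta_1(x,x')=0.$$
These are false whenever one of the splits is undefined. Let $\mM$ be the expansion of $\mT$ by a generic relation $E\subseteq T^+\times T^-$; the details are in Section~\ref{sect:graph}.

An \emph{ideal} is a set $J\subseteq\{0,1\}^*$ of finite words that is closed under appending letters. Its \emph{generators} are its words that have no proper prefix in $J$.

\begin{theorem}\label{thm:main}
The structure $\mM$ is homogeneous and finitely bounded, and has no algebraicity. To each ideal $J$ one can assign a reduct $\Gamma_J$ of $\mM$ such that the following hold.
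\begin{enumerate}
\item $\Gamma_I$ is a reduct of $\Gamma_J$ if and only if $I\subseteq J$.
\item If $J$ has finitely many generators, then $\Gamma_J$ is interdefinable with a finitely bounded homogeneous structure.
\item If $J$ has infinitely many generators, then $\Gamma_J$ is not finitely homogeneous.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:universal}
Every countable partial order embeds into the partial order of the finitely bounded homogeneous reducts of $\mM$. In particular, for every $k$ one of these reducts is not interdefinable with any structure whose relations have arity at most $k$.
\end{corollary}

\begin{theorem}\label{thm:transitive}
For every $t\geq 1$ there is a finitely bounded homogeneous structure $\mM^{(t)}$ without algebraicity whose automorphism group is $t$-transitive, which has $2^{\aleph_0}$ reducts, and for which the conclusion of Corollary~\ref{cor:universal} holds.
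\end{theorem}

For a field $F$ and a set $X$, let $F[X]$ denote the vector space with basis $X$. If a topological group acts on $X$ with open stabilisers, then $F[X]$ is called a \emph{permutation module} of that group.

\begin{theorem}\label{thm:ramsey}
\begin{enumerate}
\item A finitely homogeneous structure has only finitely many reducts that are Ramsey.
\item Let $\mA$ be an $\omega$-categorical Ramsey structure, $X$ a definable set of $k$-tuples, and $F$ a finite field. Let $W_0\subset W_1\subset\dots\subset W_n$ be $\Aut(\mA)$-invariant subspaces of $F[X]$ such that each $W_i/W_{i-1}$ has a non-zero equivariant linear map to a permutation module. Then $n$ is at most the number of orbits of $\Aut(\mA)$ on $X^2$.
\end{enumerate}
\end{theorem}

\section{Preliminaries}\label{sect:prelims}

We first collect the standard facts that we need. We then verify the properties of $\mT$ and $\mM$ that are claimed in the first sentence of Theorem~\ref{thm:main}.

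\subsection{Homogeneous structures}

All of the following can be found in~\cite{Hodges,Book}. Finitely homogeneous structures and their reducts are $\omega$-categorical. If $\Gamma$ is $\omega$-categorical, then $\Gamma'$ is a reduct of $\Gamma$ if and only if $\Aut(\Gamma)\subseteq\Aut(\Gamma')$. If $\Gamma$ is also homogeneous, then it has quantifier elimination. A structure has \emph{no algebraicity} if the pointwise stabiliser of each finite set has only infinite orbits outside that set. For a homogeneous structure this is equivalent to strong amalgamation of its age.

An $\omega$-categorical structure is \emph{Ramsey} if the age of its expansion by all definable relations has the Ramsey property for embeddings. We use only the following consequence, due to Kechris, Pestov, and Todor\v{c}evi\'c~\cite{KPT}: every continuous action of its automorphism group on a non-empty compact Hausdorff space has a fixed point.

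\subsection{Homogeneity of $\mT$}

The next proposition is a variant of statements in~\cite{BHK,CFKP}, and has essentially the same proof.

\begin{proposition}\label{prop:T}
The structure $\mT$ is homogeneous and has no algebraicity. A finite structure embeds into $\mT$ if all its substructures with at most six elements do.
\end{proposition}

\begin{proof}
Fix $\sigma$. Call a map $\delta$ from the two-element subsets of a set to $D$ \emph{admissible} if on any three points its $<^\sigma$-least value is attained exactly twice. The split on $T^\sigma$ is admissible.

Suppose that $X\subseteq T^\sigma$ is finite and non-empty, and that the split on $X$ has been extended admissibly to $X\cup\{v\}$. Choose $a\in X$ such that $d:=\delta(v,a)$ is as large as possible, and let $x$ be obtained from $a$ by changing its value at $d$. For $b\in X\setminus\{a\}$ we have $\delta(a,b)\neq d$, since otherwise $\delta(v,b)>^\sigma d$. Hence
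$$\delta(v,b)=\min(d,\delta(a,b))=\delta(x,b).$$
So $x$ realises $v$. It follows that every admissible map on a finite set is realised in $T^\sigma$. By going back and forth, it also follows that every split-preserving bijection between finite subsets of $T^\sigma$ extends to a split-preserving permutation.

An isomorphism $f$ between finite substructures of $\mT$ induces a bijection between the coordinates of their splits. This bijection preserves the order, the colours, and whether or not a coordinate is $0$, so it extends to an automorphism $\alpha$ of $(L;<,\gamma)$. Now $\alpha$ acts on $D$, preserving both orders, and hence acts on $\mT$ as an automorphism. The map $\alpha^{-1}f$ preserves splits and therefore extends to an automorphism of $\mT$. So $f$ extends as well.

Let $A\subseteq T$ be finite and $x\in T^\sigma\setminus A$. Since $<^\sigma$ has no largest element, there are infinitely many levels above all splits of $x$ with elements of $A$. Changing $x$ at one of them does not change these splits. Hence $\mT$ has no algebraicity.

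Finally, consider a finite structure whose substructures with at most six elements embed into $\mT$. Its $4$-ary relations define a total preorder on the formal expressions $\delta_j(x,x')$, where $x$ and $x'$ are distinct and on the same side; transitivity involves at most six points. The expressions $\delta_j(x,x')$ and $\delta_j(x',x)$ are equivalent, and equivalent expressions have the same colour. The expressions declared to be $0$, if there are any, form the top class and have colour $0$. So the expressions can be given values in $L$ that fit all the relations. This defines a map to $D$ on each side, which is admissible because every triple embeds into $\mT$. Realising the two maps gives the required embedding.
\end{proof}

Every element of $L$ is a coordinate of a split. Therefore each $g\in\Aut(\mT)$ induces an automorphism $\alpha_g$ of $(L;<,\gamma)$ such that
\begin{equation}\label{eq:levels}
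\delta(gx,gx')=\alpha_g(\delta(x,x')).
\end{equation}

\subsection{The generic graph}\label{sect:graph}

For $A\subseteq T$ we write $A^\sigma:=A\cap T^\sigma$. Consider the finite substructures $A$ of $\mT$, expanded by an arbitrary relation $E\subseteq A^+\times A^-$. By Proposition~\ref{prop:T} they form a finitely bounded strong amalgamation class. Its Fra\"{\i}ss\'e limit is $\mM$. Forgetting $E$ leaves a structure with the age of $\mT$ and with the extension property for that age, so we may take $\mM$ to be an expansion of $\mT$.

We identify the vectors of $\F[X]$ with the finite subsets of $X$, so that addition is symmetric difference. Put
$$\cV:=\F[T^+\times T^-]=\F[T^+]\otimes\F[T^-].$$
The tensor $U\otimes V$ is the set $U\times V$, which we call a \emph{rectangle} with \emph{sides} $U$ and $V$. For a subspace $W$ of $\cV$ and a finite set $A\subseteq T$, let $W(A):=W\cap\F[A^+\times A^-]$. Similarly, let $R(X):=R\cap\F[X]$ for a subspace $R$ of $\F[T^\sigma]$ and a finite set $X\subseteq T^\sigma$.

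The graph $E$ gives a linear functional $e$ on $\cV$, namely $e(\xi):=|\xi\cap E| \bmod 2$. In the same way, the bipartite graphs between $A^+$ and $A^-$ correspond bijectively to the linear functionals on $\cV(A)$. The extension property of $\mM$ and the homogeneity of $\mT$ thus give the following.

\begin{lemma}\label{lem:generic}
Let $B\subseteq A\subseteq T$ be finite, and let $\lambda$ be a linear functional on $\cV(A)$ that agrees with $e$ on $\cV(B)$. Then there is an $h\in\Aut(\mT)$ that fixes $B$ pointwise and satisfies $e\circ h=\lambda$ on $\cV(A)$.
\end{lemma}

\section{The Proof}

In Section~\ref{sect:blocks} we construct a chain of subspaces for a single tree. In Section~\ref{sect:two} we combine the chains of the two trees into invariant subspaces $W_J$ of $\cV$, and in Section~\ref{sect:local} we show that these have local generators and local relations. The three theorems are then proved in turn.

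\subsection{Blocks and bases}\label{sect:blocks}

Fix $\sigma\in\{+,-\}$. In this subsection all comparisons of levels refer to $<^\sigma$.

\begin{definition}
Let $\Delta\subseteq D$ be finite. A \emph{$\Delta$-block} is a set $U\subseteq T^\sigma$ with $2^{|\Delta|}$ elements such that the split of any two of them lies in $\Delta$.
\end{definition}

Distinct elements of a $\Delta$-block $U$ differ on $\Delta$, so restriction to $\Delta$ is a bijection from $U$ to $\F^{\Delta}$. For distinct finite sets of levels, write $\Delta\sqsubset^\sigma\Theta$ if the largest element of their symmetric difference lies in $\Theta$. This is a linear order which extends strict inclusion. Let $\mu_\Delta$ be the linear functional on $\F[T^\sigma]$ given by
$$\mu_\Delta(U):=\sum_{x\in U}\ \prod_{d\in\Delta}x(d).$$

\begin{lemma}\label{lem:pairing}
Let $U$ be a $\Theta$-block.
\begin{enumerate}
\item $\mu_\Theta(U)=1$.
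\item If $\Delta\sqsubset^\sigma\Theta$, then $\mu_\Delta(U)=0$.
\item If $\Delta\sqsubset^\sigma\Theta$, then $U$ is a disjoint union of $\Theta'$-blocks for some $\Theta'$ with $\Delta\sqsubset^\sigma\Theta'$ and $|\Theta'|\leq|\Delta|+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Exactly one element of $U$ is constantly $1$ on $\Theta$, which gives (1).

Now let $d\in\Theta\setminus\Delta$ be the largest element of the symmetric difference. Pair each $x\in U$ with the element $x'\in U$ whose restriction to $\Theta$ differs from that of $x$ exactly at $d$. Their split lies in $\Theta$ and is therefore $d$. So $x$ and $x'$ agree below $d$ and on $\Theta\setminus\{d\}$, and hence on $\Delta$. Their contributions to $\mu_\Delta(U)$ cancel, which gives (2).

For (3), let $\Theta'$ consist of $d$ and the larger elements of $\Theta$. Then $\Theta'\setminus\{d\}\subseteq\Delta$ and $\Delta\sqsubset^\sigma\Theta'$. Partition $U$ according to the restrictions of its elements to $\Theta\setminus\Theta'$. Each part has $2^{|\Theta'|}$ elements, and its splits lie in $\Theta'$.
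\end{proof}

For a finite set $X\subseteq T^\sigma$, let $S(X)$ be the set of all $\Delta$ such that $X$ contains a $\Delta$-block.

\begin{lemma}\label{lem:basis}
Choose an arbitrary $\Delta$-block $U_\Delta\subseteq X$ for each $\Delta\in S(X)$. Then $(U_\Delta)_{\Delta\in S(X)}$ is a basis of $\F[X]$.
\end{lemma}

\begin{proof}
Consider a non-empty sum of blocks $U_\Delta$ with distinct indices, and let $\Delta$ be the $\sqsubset^\sigma$-least index that occurs. By Lemma~\ref{lem:pairing}, $\mu_\Delta$ takes the value $1$ on the sum. So the family is linearly independent.

It remains to show that $|S(X)|\geq|X|$, which we do by induction. This is clear if $|X|\leq 1$. Otherwise let $d$ be the least split in $X$, and divide $X$ into two non-empty parts $X_0$ and $X_1$ according to the value at $d$. The splits within each part are larger than $d$, and the splits between the parts equal $d$. Hence $S(X)$ contains $S(X_0)\cup S(X_1)$, no member of which contains $d$. It also contains $\Delta\cup\{d\}$ for each $\Delta\in S(X_0)\cap S(X_1)$. Therefore $|S(X)|\geq|S(X_0)|+|S(X_1)|\geq|X|$.
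\end{proof}

We call such a family a \emph{block basis} for $X$. Since the choice of the blocks is arbitrary, a block basis for $X$ extends to a block basis for any finite superset of $X$.

\begin{definition}
For finite $\Delta\subseteq D$, let $R^\sigma_\Delta$ be the subspace of $\F[T^\sigma]$ spanned by all $\Theta$-blocks with $\Delta\sqsubseteq^\sigma\Theta$.
\end{definition}

For fixed $\sigma$, these subspaces form a chain under inclusion.

\begin{lemma}\label{lem:flag}
\begin{enumerate}
\item If $(U_\Theta)_{\Theta\in S(X)}$ is a block basis for $X$, then the blocks $U_\Theta$ with $\Delta\sqsubseteq^\sigma\Theta$ form a basis of $R^\sigma_\Delta(X)$.
\item Every $U\in R^\sigma_\Delta$ is a sum of subsets of $U$ that lie in $R^\sigma_\Delta$ and have at most $2^{|\Delta|+1}$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand a non-zero $U\in R^\sigma_\Delta(X)$ in the block basis, and let $\Theta$ be the least index that occurs. Then $\mu_\Theta(U)=1$. If we had $\Theta\sqsubset^\sigma\Delta$, then $\mu_\Theta$ would vanish on $R^\sigma_\Delta$ by Lemma~\ref{lem:pairing}(2). This proves (1). For (2), apply (1) with $X=U$, and break up the blocks with $\Theta\neq\Delta$ by Lemma~\ref{lem:pairing}(3).
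\end{proof}

\subsection{Combining the two trees}\label{sect:two}

A \emph{path} is a finite, possibly empty, sequence $s=(s_1,\dots,s_n)$ of rationals with $0>s_1>\dots>s_n$. With $s_0:=0$ we put
$$\Delta(s):=\{(s_0,s_1),\dots,(s_{n-1},s_n)\},\qquad w(s):=\gamma(s_1)\cdots\gamma(s_n).$$
Every word is of the form $w(s)$. We abbreviate $R^\sigma_{\Delta(s)}$ by $R^\sigma_s$.

\begin{lemma}\label{lem:paths}
If the path $s$ is not a prefix of the path $r$, then $\Delta(r)\sqsubset^\sigma\Delta(s)$ for some $\sigma$.
\end{lemma}

\begin{proof}
If $r$ is a proper prefix of $s$, then $\Delta(r)$ is a proper subset of $\Delta(s)$. Otherwise there is a least $j$ with $r_j\neq s_j$. The levels with the largest first coordinate in the symmetric difference of $\Delta(r)$ and $\Delta(s)$ are $(s_{j-1},r_j)$ and $(s_{j-1},s_j)$. The second of these is the larger one in one of the two orders.
\end{proof}

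\begin{definition}
For an ideal $J$, let
$$W_J:=\sum_{w(s)\in J}R^+_s\otimes R^-_s\ \subseteq\ \cV.$$
\end{definition}

By~\eqref{eq:levels}, an automorphism $g$ of $\mT$ maps $R^\sigma_s$ onto $R^\sigma_{\alpha_g(s)}$, and $w(\alpha_g(s))=w(s)$. So $W_J$ is invariant under $\Aut(\mT)$.

If $s$ is a prefix of $r$, then $R^\sigma_r\subseteq R^\sigma_s$. The sum defining $W_J$ can therefore be restricted to the set $\cP_J$ of those paths whose word is a generator of $J$.

For a path $r$, let $\nu_r$ be the linear functional on $\cV$ with $\nu_r(U\times V)=\mu_{\Delta(r)}(U)\cdot\mu_{\Delta(r)}(V)$. By Lemmas~\ref{lem:pairing}(2) and~\ref{lem:paths},
\begin{equation}\label{eq:nu}
\nu_r\text{ vanishes on }R^+_s\otimes R^-_s\text{ unless }s\text{ is a prefix of }r.
\end{equation}

\begin{lemma}\label{lem:distinct}
$W_I\subseteq W_J$ if and only if $I\subseteq J$.
\end{lemma}

\begin{proof}
One direction is clear. For the other, let $r$ be a path with $w(r)\in I\setminus J$. No prefix of $w(r)$ lies in $J$, so $\nu_r$ vanishes on $W_J$ by~\eqref{eq:nu}. But a rectangle whose sides are $\Delta(r)$-blocks lies in $W_I$, and $\nu_r$ takes the value $1$ on it.
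\end{proof}

\subsection{Local generators and local relations}\label{sect:local}

We say that a path $s$ \emph{covers} a pair $(\Delta,\Theta)$ of finite sets of levels if $\Delta(s)\sqsubseteq^+\Delta$ and $\Delta(s)\sqsubseteq^-\Theta$.

\begin{proposition}\label{prop:generators}
Let $J$ be an ideal and $A\subseteq T$ a finite set. Let $(U_\Delta)$ and $(V_\Theta)$ be block bases for $A^+$ and $A^-$.
\begin{enumerate}
\item The rectangles $U_\Delta\times V_\Theta$ such that $(\Delta,\Theta)$ is covered by a path in $\cP_J$ form a basis of $W_J(A)$. Consequently,
$$W_J(A)=\sum_{s\in\cP_J}R^+_s(A^+)\otimes R^-_s(A^-).$$
\item If $U\times V$ is a non-empty rectangle in $W_J(A)$, then $U\in R^+_s$ and $V\in R^-_s$ for some $s\in\cP_J$.
\end{enumerate}
\end{proposition}

\begin{proof}
The rectangles in (1) lie in $W_J(A)$ and are linearly independent. Let $\xi\in W_J(A)$. Then $\xi$ lies in $\sum_{s\in\cP_J}R^+_s(C^+)\otimes R^-_s(C^-)$ for some finite $C\supseteq A$. Extend the given block bases to block bases for $C^+$ and $C^-$. Their products form a basis of $\cV(C)$, part of which is a basis of $\cV(A)$. By Lemma~\ref{lem:flag}(1), the expansion of $\xi$ in this basis involves only pairs covered by paths in $\cP_J$. Since $\xi\in\cV(A)$, it also involves only blocks from the given bases. This proves the first statement of (1), and the second follows.

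For (2), let $\Delta$ and $\Theta$ be the least indices in the expansions of $U$ and $V$. Then $U_\Delta\times V_\Theta$ occurs in the expansion of $U\times V$. By (1), some $s\in\cP_J$ covers $(\Delta,\Theta)$, and this $s$ is as required.
\end{proof}

For the rest of this subsection, suppose that all generators of $J$ have length at most $n$, and put $m:=2^{n+1}$. Call a set of leaves \emph{small} if it has at most $m$ elements, and call a rectangle \emph{small} if both its sides are. Proposition~\ref{prop:generators}(1) and Lemma~\ref{lem:flag}(2) give the following.

\begin{corollary}\label{cor:small}
For every finite $A\subseteq T$, the space $W_J(A)$ is spanned by its small rectangles.
\end{corollary}

We now turn to the relations between these generators, beginning with a single tree.

\begin{lemma}\label{lem:eliminate}
Let $s\in\cP_J$, let $X\subseteq T^\sigma$ be finite, and let $\varepsilon$ be a function from the small members of $R^\sigma_s(X)$ to $\F$. Suppose that for each $Y\subseteq X$ with $|Y|\leq 2m$, the function $\varepsilon$ agrees with some linear functional on the small members of $R^\sigma_s(Y)$. Then $\varepsilon$ extends to a unique linear functional on $R^\sigma_s(X)$.
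\end{lemma}

\begin{proof}
The small members span $R^\sigma_s(X)$ by Lemma~\ref{lem:flag}(2). So we have to exclude the existence of small members $U_1,\dots,U_l$ with $\sum_i U_i=0$ and $\sum_i\varepsilon(U_i)=1$.

Choose such a list whose union $Z$ is as small as possible. Since $\varepsilon(\emptyset)=0$, there is an $x\in Z$. Among all such lists with union $Z$, take one in which $x$ occurs as rarely as possible. It occurs an even number of times, so we may assume that $x\in U_1\cap U_2$.

By Lemma~\ref{lem:flag}(2), $U_1+U_2$ is a sum of small members $U'_1,\dots,U'_k$ of $R^\sigma_s$ that are subsets of $U_1+U_2$. In particular, none of them contains $x$. The hypothesis for $Y=U_1\cup U_2$ shows that $\varepsilon(U_1)+\varepsilon(U_2)=\sum_j\varepsilon(U'_j)$. So we can replace $U_1,U_2$ by $U'_1,\dots,U'_k$. The new list has a smaller union, or the same union and fewer occurrences of $x$. This is a contradiction.
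\end{proof}

\begin{proposition}\label{prop:relations}
Let $A\subseteq T$ be finite, and let $\varepsilon$ be a function from the small rectangles in $W_J(A)$ to $\F$. Suppose that for each $B\subseteq A$ with $|B|\leq 3m$, the function $\varepsilon$ agrees with some linear functional on the small rectangles in $W_J(B)$. Then $\varepsilon$ extends to a linear functional on $W_J(A)$.
\end{proposition}

\begin{proof}
For $s\in\cP_J$ write $Q^\sigma_s:=R^\sigma_s(A^\sigma)$. For each small $V\in Q^-_s$, Lemma~\ref{lem:eliminate} extends $U\mapsto\varepsilon(U\times V)$ to a linear functional $\lambda_V$ on $Q^+_s$. The lemma applies in the same way to $V\mapsto\varepsilon(U\times V)$ for each small $U\in Q^+_s$. So if small members $V_1,\dots,V_l$ of $Q^-_s$ sum to $0$, then $\sum_i\lambda_{V_i}$ vanishes on all small $U\in Q^+_s$, and hence is $0$. Therefore $V\mapsto\lambda_V$ extends linearly to $Q^-_s$. We obtain a linear functional $\varepsilon_s$ on $Q^+_s\otimes Q^-_s$ with $\varepsilon_s(U\times V)=\varepsilon(U\times V)$ for all small $U\in Q^+_s$ and $V\in Q^-_s$.

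Let $r,s\in\cP_J$. Since the spaces $R^\sigma_\Delta$ form a chain, $Q^\sigma_r\cap Q^\sigma_s$ equals $Q^\sigma_r$ or $Q^\sigma_s$, and so it is spanned by its small members. It follows that $\varepsilon_r$ and $\varepsilon_s$ agree on
$$(Q^+_r\cap Q^+_s)\otimes(Q^-_r\cap Q^-_s).$$

Now take the basis of $W_J(A)$ from Proposition~\ref{prop:generators}(1). Define $\lambda(U_\Delta\times V_\Theta):=\varepsilon_s(U_\Delta\times V_\Theta)$, where $s\in\cP_J$ covers $(\Delta,\Theta)$. By the previous paragraph, this does not depend on $s$. By Lemma~\ref{lem:flag}(1), the basis vectors covered by $s$ span $Q^+_s\otimes Q^-_s$, so the linear functional $\lambda$ extends every $\varepsilon_s$. By Proposition~\ref{prop:generators}(2), it extends $\varepsilon$.
\end{proof}

\subsection{Reducts and the proof of Theorem~\ref{thm:main}}

Let $J$ again be an arbitrary ideal.

\begin{definition}
For $m\geq1$, let $P_{J,m}$ be the set of all tuples $(x_1,\dots,x_m,y_1,\dots,y_m)$ in $(T^+)^m\times(T^-)^m$ such that the rectangle $\rho=\{x_1,\dots,x_m\}\times\{y_1,\dots,y_m\}$ lies in $W_J$ and satisfies $e(\rho)=1$. Repeated entries are allowed. Let $\Gamma_J$ be the expansion of $\mT$ by all the relations $P_{J,m}$.
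\end{definition}

Since $W_J$ is invariant under $\Aut(\mT)$ and spanned by rectangles, we have
\begin{equation}\label{eq:aut}
\Aut(\Gamma_J)=\{g\in\Aut(\mT) : e\circ g=e\text{ on }W_J\}.
\end{equation}
This group contains $\Aut(\mM)$, so $\Gamma_J$ is a reduct of $\mM$.

Call an isomorphism $f\colon A\to B$ between finite substructures of $\mT$ \emph{good} if $e\circ f=e$ on $W_J(A)$. Any such isomorphism maps $W_J(A)$ onto $W_J(B)$, because it extends to an automorphism of $\mT$. In particular, the inverse of a good map is good.

\begin{lemma}\label{lem:good}
Every good map extends to an automorphism of $\Gamma_J$.
\end{lemma}

\begin{proof}
By going back and forth, it suffices to extend a good map $f\colon A\to B$ to a good map on any finite $A'\supseteq A$. Extend $f$ to $g\in\Aut(\mT)$, and put $B':=g[A']$. Consider the functional $e$ on $\cV(B)$ and the functional $e\circ g^{-1}$ on $W_J(B')$. The intersection of their domains is $W_J(B)$, where they agree because $f$ is good. So they have a common extension $\lambda$ to $\cV(B')$.

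By Lemma~\ref{lem:generic} there is an $h\in\Aut(\mT)$ that fixes $B$ pointwise and satisfies $e\circ h=\lambda$ on $\cV(B')$. Then $hg$ extends $f$, and $e(hg\xi)=\lambda(g\xi)=e(\xi)$ for all $\xi\in W_J(A')$.
\end{proof}

\begin{proposition}\label{prop:homogeneous}
The structure $\Gamma_J$ is homogeneous. If all generators of $J$ have length at most $n$, and $m=2^{n+1}$, then $(\mT,P_{J,m})$ is homogeneous, finitely bounded, and interdefinable with $\Gamma_J$.
\end{proposition}

\begin{proof}
An isomorphism between finite substructures of $\Gamma_J$, with domain $A$, preserves the value of $e$ on the rectangles in $W_J(A)$. So it is good by Proposition~\ref{prop:generators}(1), and it extends to an automorphism by Lemma~\ref{lem:good}.

Now let $\Gamma:=(\mT,P_{J,m})$, with $J$ and $m$ as in the statement. By Corollary~\ref{cor:small}, every isomorphism between finite substructures of $\Gamma$ is good, and so extends to an automorphism of $\Gamma_J$. Hence $\Gamma$ is homogeneous and $\Aut(\Gamma)=\Aut(\Gamma_J)$.

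Let $\mathbf A$ be a finite structure in the signature of $\Gamma$, all of whose substructures with at most $3m$ elements embed into $\Gamma$. Write $P$ for its relation corresponding to $P_{J,m}$. Since $3m\geq 6$, we may assume by Proposition~\ref{prop:T} that $\mathbf A$ is the expansion by $P$ of a substructure $A$ of $\mT$.

For $B\subseteq A$ with $|B|\leq 3m$, choose an embedding into $\Gamma$ of the substructure of $\mathbf A$ on $B$, and extend it to $g_B\in\Aut(\mT)$. Since $W_J$ is invariant, a tuple from $B$ lies in $P$ if and only if it lists the sides of a rectangle $\rho\in W_J(B)$ with $e(g_B\rho)=1$. So $P$ holds only for tuples that list the sides of a small rectangle in $W_J(A)$, and whether it holds depends only on the rectangle. Let $\varepsilon$ be the resulting function on these rectangles, with $\varepsilon(\emptyset)=0$. It agrees with the linear functional $e\circ g_B$ on the small rectangles in $W_J(B)$.

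By Proposition~\ref{prop:relations}, $\varepsilon$ extends to a linear functional on $W_J(A)$, and further to a linear functional $\lambda$ on $\cV(A)$. Lemma~\ref{lem:generic}, applied over the empty set, gives an $h\in\Aut(\mT)$ with $e\circ h=\lambda$ on $\cV(A)$. The restriction of $h$ to $A$ embeds $\mathbf A$ into $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The properties of $\mM$ were established in Section~\ref{sect:graph}, and (2) is part of Proposition~\ref{prop:homogeneous}.

If $I\subseteq J$, then $\Aut(\Gamma_J)\subseteq\Aut(\Gamma_I)$ by~\eqref{eq:aut}. Otherwise Lemma~\ref{lem:distinct} gives a finite set $A$ and a vector $\xi\in W_I(A)\setminus W_J(A)$. Choose a linear functional $\lambda$ on $\cV(A)$ that vanishes on $W_J(A)$ and has $\lambda(\xi)=1$. By Lemma~\ref{lem:generic} there are $h_0,h_1\in\Aut(\mT)$ with $e\circ h_0=0$ and $e\circ h_1=\lambda$ on $\cV(A)$. The restriction of $h_1h_0^{-1}$ to $h_0[A]$ is good for $J$, so it extends to an automorphism of $\Gamma_J$. This automorphism changes the value of $e$ on $h_0\xi\in W_I$, and is therefore not an automorphism of $\Gamma_I$. This proves (1).

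For (3), let $J_n$ be the ideal generated by the words of length at most $n$ in $J$. For each $m$, the relation $P_{J,m}$ is the union of the increasing sequence $(P_{J_n,m})_{n}$. As $\mM$ is $\omega$-categorical, $P_{J,m}=P_{J_n,m}$ for all large $n$. Suppose that $\Gamma_J$ is interdefinable with a structure in a finite signature. The definitions of its relations use only finitely many of the $P_{J,m}$, so $\Gamma_J$ is a reduct of some $\Gamma_{J_n}$. Then $J=J_n$ by (1), and $J$ has finitely many generators.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:universal}]
A countable partial order embeds into the countable Boolean algebra generated by its principal down-sets. Every countable Boolean algebra embeds into the countable atomless one, which is the algebra of clopen subsets of $\{0,1\}^{\mathbb N}$.

For a clopen set $C$, let $J(C)$ be the ideal of those words all of whose infinite extensions lie in $C$. Then $C\subseteq C'$ if and only if $J(C)\subseteq J(C')$. If membership in $C$ depends only on the first $n$ letters, then the generators of $J(C)$ have length at most $n$. The first statement now follows from Theorem~\ref{thm:main}. The second holds because $\mM$ has only finitely many definable relations of arity at most $k$.
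\end{proof}

\subsection{Links and the proof of Theorem~\ref{thm:transitive}}

We use the familiar device of parametrising an amalgamation class, with the parameters taken from the structure itself. Fix $t\geq1$.

Let $\Gamma$ be a homogeneous reduct of $\mM$, and raise the arity of each of its relation symbols by $t$. For a structure $A$ in the new signature and an injective tuple $z\in A^t$, the \emph{link} $A_z$ is the structure in the old signature whose elements are the elements of $A$ that do not occur in $z$, and in which $R(x)$ holds if and only if $R(z,x)$ holds in $A$. Let $\cK(\Gamma)$ be the class of all finite $A$ such that
\begin{itemize}
\item $R(z,x)$ holds only if $z$ is injective and shares no entry with $x$;
\item every link of $A$ embeds into $\Gamma$.
\end{itemize}
A member of $\cK(\Gamma)$ is specified by choosing its links independently of each other. If $\Gamma$ is finitely bounded, then so is $\cK(\Gamma)$.

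The class $\cK(\mM)$ has strong amalgamation. To amalgamate $B_1$ and $B_2$ over $A=B_1\cap B_2$, consider an injective $t$-tuple $z$ from $B_1\cup B_2$. If $z$ lies in $A$, take a strong amalgam of its two links. If it lies in just one $B_i$, extend its link there to the remaining points in any way that embeds into $\mM$. If it lies in neither, choose any link that embeds into $\mM$.

Let $\mM^{(t)}$ be the Fra\"{\i}ss\'e limit of $\cK(\mM)$. It is finitely bounded and has no algebraicity. No relation holds on a set of $t$ points, so its automorphism group is $t$-transitive. The relations of $\Gamma$ have quantifier-free definitions in $\mM$. Evaluating these definitions in every link of $\mM^{(t)}$ gives a reduct $\Gamma^{(t)}$ of $\mM^{(t)}$.

\begin{lemma}\label{lem:links}
Let $\Gamma$ and $\Lambda$ be homogeneous reducts of $\mM$.
\begin{enumerate}
\item $\Gamma^{(t)}$ is homogeneous, and its age is $\cK(\Gamma)$.
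\item $\Lambda^{(t)}$ is a reduct of $\Gamma^{(t)}$ if and only if $\Lambda$ is a reduct of $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The age of $\Gamma^{(t)}$ is contained in $\cK(\Gamma)$. Let $A$ be a finite substructure of $\Gamma^{(t)}$, and let $B\in\cK(\Gamma)$ extend $A$. For (1) it suffices to embed $B$ into $\Gamma^{(t)}$ over $A$.

Let $A^*$ be the substructure of $\mM^{(t)}$ on the same set as $A$. For each injective $z\in B^t$ we choose an embedding of $B_z$ into $\Gamma$. If $z\in A^t$, we take one that extends an embedding of $A^*_z$ into $\mM$; this is possible because $\Gamma$ is homogeneous. Pulling back the relations of $\mM$ along these embeddings gives a member of $\cK(\mM)$ on the set $B$ that extends $A^*$. It embeds into $\mM^{(t)}$ over $A^*$, and the same map embeds $B$ into $\Gamma^{(t)}$.

If $\Lambda$ is a reduct of $\Gamma$, then its relations have quantifier-free definitions in $\Gamma$, and these can be evaluated in the links. So $\Lambda^{(t)}$ is a reduct of $\Gamma^{(t)}$.

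Otherwise there are injective tuples $a$ and $b$ such that $a\mapsto b$ is a partial isomorphism of $\Gamma$ but not of $\Lambda$. Take two members of $\cK(\mM)$ on the same set such that their links at one tuple $z$ are copies of $a$ and of $b$, respectively, while all their other links coincide. Embed both into $\mM^{(t)}$. The resulting bijection between the two images is a partial isomorphism of $\Gamma^{(t)}$ but not of $\Lambda^{(t)}$. By (1) it extends to an automorphism of $\Gamma^{(t)}$, and so $\Lambda^{(t)}$ is not a reduct of $\Gamma^{(t)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transitive}]
By Proposition~\ref{prop:homogeneous}, Lemma~\ref{lem:links} applies to the structures $\Gamma_J$. So $\Gamma_I^{(t)}$ is a reduct of $\Gamma_J^{(t)}$ if and only if $I\subseteq J$. There are $2^{\aleph_0}$ ideals, since any set of words of the form $0^i1$ is the set of generators of an ideal.

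If $J$ has finitely many generators, then $\Gamma_J^{(t)}$ is interdefinable with $(\mT,P_{J,m})^{(t)}$ for suitable $m$, and the latter is homogeneous and finitely bounded. The proof of Corollary~\ref{cor:universal} now applies without change.
\end{proof}

\subsection{Fixed points and the proof of Theorem~\ref{thm:ramsey}}

Part (1) is a short fixed point argument, which may well be known to specialists. The Ramsey property was applied to permutation modules by Evans~\cite{Evans}; for part (2) we apply it to bilinear forms. Let $\langle\cdot,\cdot\rangle$ denote the bilinear form on $F[Y]$ for which $Y$ is orthonormal.

\begin{lemma}\label{lem:isotropic}
Let $G$ be the automorphism group of an $\omega$-categorical Ramsey structure, acting transitively and with open stabilisers on a set $Y$. For every non-zero $\eta\in F[Y]$ there is a $g\in G$ with $\langle\eta,g\eta\rangle\neq0$.
\end{lemma}

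\begin{proof}
For $y\in Y$, let $N_y$ be the union of the finite orbits of the stabiliser $G_y$. By $\omega$-categoricity, $G_y$ has finitely many orbits on $Y$, so $N_y$ is finite. If $y'\in N_y$, then $N_{y'}\subseteq N_y$, and equality holds because the two sets have the same size. So the sets $N_y$ form an invariant partition of $Y$.

The group $G$ fixes a point in the compact space of linear orders on $Y$. The least elements of the parts with respect to this order form a non-empty invariant set, which must be all of $Y$. Hence $N_y=\{y\}$.

Choose $y$ in the support $Z$ of $\eta$. All orbits of $G_y$ on $Y\setminus\{y\}$ are infinite. By Neumann's lemma (see~\cite{Hodges}), a group without finite orbits can move any finite set off itself. So there is a $g\in G_y$ with $g[Z]\cap Z=\{y\}$. Then $\langle\eta,g\eta\rangle$ is the square of the coefficient of $y$ in $\eta$.
\end{proof}

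\begin{proof}[Proof of Theorem~\ref{thm:ramsey}]
(1) Let $\mA$ be homogeneous in a finite relational signature $\tau$, and let $H$ be the automorphism group of a Ramsey reduct of $\mA$. The closure of the $H$-orbit of $\mA$ in the compact space of $\tau$-structures on the domain of $\mA$ contains a fixed point $\mA'$. Then $H\subseteq\Aut(\mA')$, so $\mA'$ is a reduct of $\mA$.

Suppose that $a\mapsto b$ is a finite partial isomorphism of $\mA'$. Some $h\in H$ embeds the substructure of $\mA'$ on the entries of $a$ and $b$ into $\mA$. So $ha$ and $hb$ lie in the same orbit of $\Aut(\mA)$, and hence $a$ and $b$ lie in the same orbit of $H$. As $H$ is closed, $H=\Aut(\mA')$. But $\mA$ has only finitely many reducts with signature $\tau$.

(2) Let $G:=\Aut(\mA)$, and fix $i$. There is a non-zero equivariant linear map $\varphi\colon W_i\to F[Y]$ that vanishes on $W_{i-1}$. After projecting to a suitable orbit, we may assume that $G$ is transitive on $Y$. Consider the bilinear forms $K$ on $F[X]$ such that
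$$K(\xi,\xi')=\langle\varphi\xi,\varphi\xi'\rangle\quad\text{for all }\xi,\xi'\in W_i.$$
They form a non-empty, closed, $G$-invariant subset of the compact space $F^{X\times X}$. So one of them, $K_i$, is $G$-invariant.

The form $K_i$ vanishes on $W_{i-1}\times W_{i-1}$. By Lemma~\ref{lem:isotropic}, it does not vanish on $W_i\times W_i$. Hence $K_1,\dots,K_n$ are linearly independent. The dimension of the space of invariant forms is the number of orbits of $G$ on $X^2$.
\end{proof}

The spaces $W_J$ satisfy the hypothesis on the quotients in Theorem~\ref{thm:ramsey}(2). Let $u$ be a generator of $J$, and let $Y$ be the set of paths with word $u$. The space $W_J$ is spanned by the rectangles whose sides are a $\Delta$-block and a $\Theta$-block, with $(\Delta,\Theta)$ covered by a path in $\cP_J$. By~\eqref{eq:nu} and Lemma~\ref{lem:pairing}, for $r\in Y$ the functional $\nu_r$ takes the value $1$ on such a rectangle exactly if $\Delta=\Theta=\Delta(r)$. So
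$$\xi\mapsto\sum_{r\in Y}\nu_r(\xi)\,r$$
is a non-zero equivariant map from $W_J$ to $\F[Y]$, and it vanishes on $W_{J\setminus\{u\}}$. Removing words from $\{0,1\}^*$ one at a time, in order of length, gives arbitrarily long chains with such quotients. In particular, $\mM$ has no $\omega$-categorical Ramsey expansion.

\section{Applications in Constraint Satisfaction}

The \emph{constraint satisfaction problem} of a structure $\Gamma$ with a finite relational signature asks whether a finite input structure maps homomorphically to $\Gamma$. Bodirsky and Pinsker conjectured that this problem is in P or NP-complete whenever $\Gamma$ is a reduct of a finitely bounded homogeneous structure; see~\cite{Book}.

An $\omega$-categorical structure is a \emph{model-complete core} if each of its endomorphisms agrees on every finite set with an automorphism. Every $\omega$-categorical structure is homomorphically equivalent to a model-complete core, which is unique up to isomorphism and has the same constraint satisfaction problem. The usual first step in proving the conjecture for the reducts of one structure is to list their model-complete cores up to isomorphism and interdefinability. For the universal homogeneous binary tree, this list has ten entries~\cite{BBPP}.

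One could hope that a finite list always exists for those cores that are again finitely bounded and homogeneous. Our results show that it does not. Take a finitely bounded homogeneous reduct of $\mM$, and add the relation $\neq$ and the complements of its relations. The resulting structure is still finitely bounded and homogeneous, and all its endomorphisms are embeddings. So it is a model-complete core. By Corollary~\ref{cor:universal}, the arity needed to present these cores is unbounded, although the relations of $\mM$ have arity at most four. In particular, infinitely many of them are distinct up to isomorphism and interdefinability.

This concerns the method, and gives no evidence against the dichotomy conjecture itself. We do not know whether the list of cores is always finite when the underlying finitely homogeneous structure is Ramsey. By Theorem~\ref{thm:ramsey}(2), an infinite chain of invariant subspaces over such a structure would have to contain quotients that admit no non-zero equivariant map to any permutation module.

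\end{document}
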